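\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate]{label=\normalfont(\alph*),itemsep=0pt}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Par}[Thm]{}

\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\ProFin}{\mathrm{ProFin}}
\newcommand{\Aff}{\mathrm{AffPro\acute Et}}
\newcommand{\GAL}{\mathbf{Gal}}
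\newcommand{\COND}{\mathbf{Cond}}
\newcommand{\SH}{\mathbf{Sh}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\kp}{{\kappa\text{-}\mathrm{pro\acute et}}}
\newcommand{\kw}{{\kappa\text{-}\mathrm{wl}}}
\newcommand{\kz}{{\kappa\text{-}\mathrm{proZar}}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\cts}{^{\mathrm{cts}}}
\newcommand{\cl}{^{\mathrm{cl}}}
\newcommand{\fp}{^{\mathrm{f}}}
\newcommand{\E}{\mathscr E}
\newcommand{\F}{\mathscr F}
\newcommand{\G}{\mathscr G}
\newcommand{\X}{\mathscr X}

\title{\textbf{Pro-\'etale exodromy without hypercompletion}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
The pro-\'etale exodromy theorem of Wolf and van Dobben de Bruyn describes hypersheaves on the pro-\'etale site of a scheme $X$ as continuous representations of its condensed Galois category. We extend it to all sheaves, that is, to presheaves that are only assumed to satisfy \v Cech descent. In the $\kappa$-condensed setting with $\kappa\leq\aleph_\omega$, and so in the light setting, this requires no new hypothesis. For arbitrary $\kappa$, it holds when $X$ is locally of finite Krull dimension or of size less than $\aleph_\omega$. For every scheme and every $\kappa$, we show that a pro-\'etale sheaf is a hypersheaf as soon as it descends along hypercovers of profinite sets. Both results fail for the Zariski topology. The proofs combine Artin's theorem on joins of Hensel rings with a contractibility theorem for profinite families of posets.
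\end{abstract}

\section*{Introduction}

\subsection*{Background}
Barwick, Glasman, and Haine \cite{BGH} identified the constructible \'etale sheaves on a qcqs scheme $X$ with the continuous representations of a profinite category of points of $X$. Wolf \cite{Wolf} showed that its condensed representations are the pro-\'etale hypersheaves, and did so for any spectral $\infty$-topos. Van Dobben de Bruyn then gave a geometric proof that applies to all schemes, all complete coefficient categories, and all large enough cutoff cardinals \cite[Thm.~3.1.4]{vDdB}:

\begin{thm*}[van Dobben de Bruyn]
For a scheme $X$, a cardinal $\kappa>\size(X)$, and an $\infty$-category $\E$ with small limits, there is an equivalence
\[
\Sh^{\mathrm{hyp}}(X_\kp,\E)\xrightarrow{\sim}\Fun\cts\big(\GAL_\kappa(X),\COND_\kappa(\E)\big).
\]
\end{thm*}

Here $\GAL_\kappa(X)$ is the $\kappa$-condensed category of locally coherent points of the \'etale topos. The value of $\COND_\kappa(\E)$ on a profinite set $S$ consists of the $\E$-valued \emph{hypersheaves} on $(\ProFin_\kappa)_{/S}$; see \cite[Rmk.~3.1.6]{vDdB}.

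Mair and Ye \cite{MY} have since obtained exodromy theorems for lextensive and for bounded positively coherent $\infty$-categories. Their pro-\'etale statements classify the finite product preserving presheaves on pro-objects or on acyclic pro-objects. Neugebauer and Zhu \cite{NZ} carried \'etale exodromy over to gros topoi.

None of these theorems describes the $\infty$-topos of all pro-\'etale sheaves (see \cite[Warning~2.2.2]{BH} on the distinction). The proof in \cite{vDdB} begins by restricting to the basis of w-strictly local schemes. A basis always determines hypersheaves \cite[Cor.~A.7]{Aoki}, but it need not determine sheaves \cite[Ex.~A.13]{Aoki}. The usual remedy is to use a basis closed under fibre products, and the w-strictly local schemes do not form one.

\subsection*{Main results}
We show that the w-strictly local schemes determine sheaves nonetheless. Let $\SH_\kappa(\E)$ denote the functor $S\mapsto\Sh((\ProFin_\kappa)_{/S},\E)$, with no hypercompletion.

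\begin{thm}[Theorem~\ref{Thm exodromy}]\label{thm 1}
Let $X$ be a scheme covered by affine opens $\Spec A$, each of which satisfies
\[
|A|<\aleph_\omega\qquad\text{or}\qquad \dim A<\infty.
\]
Let $\kappa>\size(X)$ be any cardinal. Then the w-strictly local schemes generate the $\infty$-topos $\Sh(X_\kp)$ under colimits. For every $\infty$-category $\E$ with small limits, exodromy extends to an equivalence
\[
\Ex\colon\Sh(X_\kp,\E)\xrightarrow{\sim}\Fun\cts\big(\GAL_\kappa(X),\SH_\kappa(\E)\big).
\]
\end{thm}

If $\kappa\leq\aleph_\omega$, the hypothesis on $X$ already follows from $\kappa>\size(X)$. In this range, which contains the light case $\kappa=\aleph_1$, hypercompleteness is therefore removed from the theorem of \cite{vDdB} at no cost. For larger $\kappa$, the result applies for instance to all schemes locally of finite type over any field.

The next result has no restriction on $X$ or $\kappa$. It says that in the theorem of \cite{vDdB}, hyperdescent need only be imposed for hypercovers that come from profinite sets.

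\begin{thm}[Theorem~\ref{Thm hyper}]\label{thm 2}
Let $X$ be any scheme, let $\kappa>\size(X)$, and let $\E$ have small limits. A sheaf $\F\in\Sh(X_\kp,\E)$ is a hypersheaf if and only if, for every acyclic $V\in X_\kp$, the sheaf $T\mapsto\F(V\times_{\pi_0(V)}T)$ on $(\ProFin_\kappa)_{/\pi_0(V)}$ is a hypersheaf.
\end{thm}

It follows that every finitary pro-\'etale sheaf of spaces or spectra is a hypersheaf, without any bound on cohomological dimension (Corollary~\ref{Cor finitary}).

In contrast with Wolf's theorem, these are facts about the \'etale topology, and they do not hold for general spectral $\infty$-topoi.

\begin{thm}[Theorem~\ref{Thm Zariski}]\label{thm 3}
There is an affine scheme with only countably many open subsets for which the pro-Zariski analogues of Theorems~\ref{thm 1} and~\ref{thm 2} both fail.
\end{thm}

The main technical input for Theorem~\ref{thm 1} concerns profinite sets alone.

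\begin{thm}[Theorem~\ref{Thm contractible}]\label{thm 4}
Let $S$ be a profinite set and $I$ a set, both of size at most $\aleph_n$ for some finite $n$. Let $Q\subseteq S\times\{0,1\}^I$ be a closed subset whose fibres over $S$ all have a least element. Then the fibrewise nerve of $Q$ has colimit $S$ in $\Sh(\ProFin_\kappa)$ for every $\kappa>\aleph_n$.
\end{thm}

The least elements are not assumed to vary continuously. The conclusion is easy after hypercompletion. Before hypercompletion, the elementary axioms of a filtered category do not in general force its nerve to be contractible; compare the distinction between filtered and quasi-filtered internal categories in \cite{MW}.

\subsection*{On the bound $\aleph_\omega$}
One would like to have Theorem~\ref{thm 1} for every scheme. We can neither prove nor disprove this, and a typical case left open is $\Spec k[x_1,x_2,\ldots]$ for a field $k$ with $|k|\geq\aleph_\omega$. For such schemes we obtain only Theorem~\ref{thm 2}, together with the fact that $\Ex$ is a localisation (Lemma~\ref{Lem Ex}).

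The bound enters solely through Theorem~\ref{thm 4}, whose proof takes one step for each of $\aleph_0,\ldots,\aleph_n$. A similar count governs the vanishing of derived limits \cite{Goblot}. It also governs descendability of faithfully flat maps of Boolean rings, which holds below $\aleph_\omega$ and fails in general \cite{AokiLoc}.

\subsection*{Outline of the proofs}
Let $X$ be affine, and choose a w-strictly local cover $D\to X$ whose closed points surject onto $X$. Its \v Cech nerve leaves the class of w-strictly local schemes, so we use a smaller simplicial scheme. \'Etale specialisation makes $D$ into a preorder internal to $\Sh(X_\kp)$, and the nerve of this preorder is w-strictly local in every degree. We must show that the colimit of this nerve is $X$, and similarly for the other affine pro-\'etale $X$-schemes.

If $X$ has finite dimension, chains in $D$ have bounded length. We then induct using open--closed decompositions, in the spirit of the dimension bounds of \cite[\S7.2.4]{HTT} and \cite{CM}. In general, two applications of Quillen's Theorem~A \cite{Quillen} reduce the problem to the `intervals' $\{z\mid x,x'\leq z\leq y,y'\}$ in $D$. These are pulled back from profinite sets whose size is bounded by that of $X$, independently of $\kappa$. Their fibres have least elements by the theorem that Artin \cite{Artin} used to compare \v Cech and \'etale cohomology. Theorem~\ref{thm 4} then applies.

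To prove Theorem~\ref{thm 4}, we approximate the least elements from below by a directed system of continuous functions. At the cost of enlarging the base by a family of totally ordered sets, an $\aleph_k$-directed approximation can be traded for an $\aleph_{k+1}$-directed one. After $n+1$ steps, the system has a greatest member.

\subsection*{Structure of the paper}
In \S\ref{Sec prelim} we collect what we need from \cite{Artin,vDdB} and define $\Ex$ on all sheaves. Theorem~\ref{thm 4} is proved in \S\ref{Sec posets}, and the resolution by w-strictly local schemes is built in \S\ref{Sec resolution}. Theorems~\ref{thm 1}--\ref{thm 3} follow in \S\ref{Sec exodromy}. Appendix~\ref{Sec appendix}, which depends on nothing else in the paper, contains the formal arguments about internal preorders.

\subsection*{Notational conventions}
We write $\Sh(\mathscr C)$ for the $\infty$-topos of sheaves of \emph{spaces} on a site $\mathscr C$, and identify objects of $\mathscr C$ with the sheaves they represent. The letter $\E$ always denotes an $\infty$-category with small limits. An $\E$-valued sheaf is a limit preserving functor $\Sh(\mathscr C)\op\to\E$, or equivalently a presheaf on $\mathscr C$ with \v Cech descent. It is a hypersheaf if it inverts $\infty$-connective maps.

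The remaining notation is that of \cite{vDdB}. The \emph{size} of a profinite set is the maximum of $\aleph_0$ and its number of clopens. The size of a scheme $X$ is the supremum of $\aleph_0$ and the $|\mathscr O_X(U)|$ for $U$ affine open. The sites $\ProFin_\kappa$ and $X_\kp$ consist of the profinite sets and the weakly \'etale $X$-schemes of size $<\kappa$. To keep the latter essentially small, we bound the number of points of its objects by a fixed cardinal $\geq\max(|X|,2^\kappa)$. Finally, $\Aff_{/X}$ is the category of cofiltered limits of affine \'etale $X$-schemes, and $\Aff^\kappa_{/X}$ consists of those of size $<\kappa$.

\section{Preliminaries}\label{Sec prelim}

\subsection{Acyclic and w-strictly local schemes}
A quasi-compact scheme $W$ is \emph{acyclic} if all \'etale surjections onto it split. It is \emph{w-strictly local} if, in addition, its set $W\cl$ of closed points is closed. A map of such schemes is \emph{w-local} if it preserves closed points. A \emph{strictly local} scheme is the spectrum of a strictly Henselian local ring.

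\begin{Par}\label{Par facts}
We use the following results of \cite[\S1.2--1.3]{vDdB}, which build on \cite{Artin} and \cite[\S2]{BS}. In (b), (c), and (d), the scheme $W$ is w-strictly local and $S=\pi_0(W)$.
\begin{enumerate}
\item A scheme is acyclic if and only if it is affine with strictly local connected components \cite[Prop.~3.1 and~3.2]{Artin}. A weakly \'etale local map of strictly local schemes is an isomorphism \cite[Lem.~1.2.7]{vDdB}.
\item The functor $T\mapsto W\times_ST$ identifies $\ProFin_{/S}$ with the category of w-strictly local schemes that are w-local and weakly \'etale over $W$. Its inverse is $\pi_0$. Such morphisms are stable under base change along all maps of w-strictly local schemes \cite[1.2.9--1.2.12]{vDdB}.
\item The reduced scheme $W\cl$ is homeomorphic to $S$, its local rings are separably closed fields, and $W$ is Henselian along it \cite[1.2.3, 1.2.5, and 1.2.14]{vDdB}.
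\item If $W\in X_\kp$, every cover of $W$ in this site is refined by a finite jointly surjective family of w-local maps \cite[Prop.~1.3.6 and Lem.~1.3.9]{vDdB}.
\item If $V\to X$ is a weakly \'etale map of affine schemes, there is a w-strictly local $W\in\Aff_{/V}$ that also lies in $\Aff_{/X}$, such that $W\cl\to V$ is surjective and $\size(W)\leq\max(\size(X),\size(V))$ \cite[Prop.~1.3.6 and its proof]{vDdB}.
\item If $V\in\Aff_{/X}$, then $(\Aff_{/X})_{/V}\simeq\Aff_{/V}$ \cite[Lem.~1.3.4]{vDdB}.
\end{enumerate}
\end{Par}

\begin{Par}\label{Par flat closed}
Let $Z\to W$ be a flat closed immersion, with $W$ w-strictly local. Its image is closed and stable under generisation, so it is a union of connected components, these being local. A flat closed immersion is determined by its image. Hence $Z=W\times_{\pi_0(W)}T$ for a closed subset $T\subseteq\pi_0(W)$.
\end{Par}

\begin{Thm}[{Artin \cite[Thm.~3.4]{Artin}}]\label{Thm Artin}
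If $A_1,\ldots,A_r$ are strict Henselisations of a ring $A$ at prime ideals and $r\geq1$, then $\Spec(A_1\otimes_A\cdots\otimes_AA_r)$ is acyclic.
\end{Thm}

No finiteness assumption on $A$ is needed, since strict Henselisation and acyclicity are compatible with filtered colimits of rings. See \cite{Schroer} for more on this theorem.

\begin{Lemma}\label{Lem generators}
Let $X=\bigcup U_i$ be an affine open cover, and let $\kappa>\size(X)$. Then $\Sh(X_\kp)$ is generated under colimits by the acyclic objects of the categories $\Aff^\kappa_{/U_i}$.
\end{Lemma}

\begin{proof}
Cover $V\in X_\kp$ by affine opens that each map into some $U_i$. Then $V$ is a colimit of their finite intersections, so we may assume that $V$ is separated and maps into $U_i$. Doing this once more, we may assume that $V$ is affine.

Apply \ref{Par facts}(e) to $V\to U_i$ to get a cover $W\to V$. The terms of its \v Cech nerve lie in $\Aff^\kappa_{/U_i}$ by \ref{Par facts}(f). By \ref{Par facts}(a), the components of $W$ are strict Henselisations of $V$. So the components of $W\times_V\cdots\times_VW$ are strictly local by Theorem~\ref{Thm Artin}, and this scheme is acyclic.
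\end{proof}

\subsection{The exodromy functor on sheaves}

\begin{Par}
Let $\kappa>\size(X)$. The site $X_\kw$ is the full subcategory of $X_\kp$ on the w-strictly local schemes, and its covers are the finite jointly surjective families of w-local maps \cite[Def.~1.3.8 and Cor.~1.3.12]{vDdB}. Its objects are exactly the Henselisations $X_{(s)}$ along points $s\in\GAL_\kappa(X)(S)$, and $\pi_0(X_{(s)})=S$. By \cite[Cor.~2.4.9 and proof of Thm.~3.1.4]{vDdB}, there is an equivalence
\[
\Psi\colon\PSh(X_\kw,\E)\xrightarrow\sim\int_S\Fun\big(\GAL_\kappa(X)(S),\PSh((\ProFin_\kappa)_{/S},\E)\big)
\]
with $\Psi(\F)(s)(T)=\F(X_{(s)}\times_ST)$. By definition, $\Fun\cts(\GAL_\kappa(X),\SH_\kappa(\E))$ is the full subcategory of this end obtained by replacing $\PSh$ with $\Sh$.
\end{Par}

\begin{Lemma}\label{Lem Ex}
The functor $\Psi$ identifies $\Sh(X_\kw,\E)$ with $\Fun\cts(\GAL_\kappa(X),\SH_\kappa(\E))$. Restriction defines a functor $r\colon\Sh(X_\kp,\E)\to\Sh(X_\kw,\E)$, and right Kan extension gives a fully faithful right adjoint $\rho$.
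\end{Lemma}

\begin{proof}
By \ref{Par facts}(b), the covers of $X_{(s)}$ in $X_\kw$ are the base changes of the covers of $S$, compatibly with fibre products. This gives the first claim. These fibre products are also fibre products of schemes, so restriction preserves sheaves.

Let $\G$ be a sheaf on $X_\kw$. If presheaves are extended to limit preserving functors on presheaf categories, then $(\rho\G)(R)=\G(R|_{X_\kw})$. Let $R\subseteq V$ be a covering sieve in $X_\kp$. By \ref{Par facts}(d), the map $R|_{X_\kw}\to V|_{X_\kw}$ pulls back to a covering sieve on every object of $X_\kw$ over $V$. It is therefore a colimit of covering sieves, and $\G$ inverts it. So $\rho\G$ is a sheaf. Kan extension along a full inclusion is fully faithful.
\end{proof}

We define $\Ex=\Psi\circ r$. On hypersheaves, this is the functor of \cite{vDdB}.

\section{Profinite families of posets}\label{Sec posets}
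This section proves Theorem~\ref{thm 4}. We set up approximations in \S\ref{Sec approx} and improve them inductively in \S\ref{Sec contractible}. The terminology for internal preorders is that of \ref{Par preorder}.

\subsection{Approximation from below}\label{Sec approx}

\begin{Def}
Write $2=\{0<1\}$. A \emph{family of posets} over a profinite set $S$ is a closed subset $Q\subseteq S\times2^I$, with the coordinatewise order on its fibres. Its \emph{size} is $\max(\size(S),|I|)$. It is \emph{rooted} if every fibre has a least element.
\end{Def}

A family of size $<\kappa$ is a preorder over $S$ in $\Sh(\ProFin_\kappa)$. As an example, a closed subset $Z\subseteq S$ gives the rooted family $(Z\times\{0\})\cup(S\times\{1\})$. Its least element is continuous only if $Z$ is open.

\begin{Def}\label{Def approx}
An \emph{approximation} of a family $Q\subseteq S\times 2^I$ consists of a directed preordered set $\Lambda$ and continuous maps $m_u\colon S\to2^I$ for $u\in\Lambda$, such that:
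\begin{enumerate}[label=(\roman*)]
\item $m_u\leq m_v$ whenever $u\leq v$;
\item $m_u(s)\leq q$ for all $u\in\Lambda$ and $(s,q)\in Q$;
\item $\bigcap_{u}Z_u\subseteq Q$, where $Z_u\subseteq S\times2^I$ is the closure of the union of the graphs of the $m_v$ for $v\geq u$.
\end{enumerate}
\end{Def}

\begin{Lemma}\label{Lem approx}
A rooted family of size at most $\lambda$ has an approximation with $|\Lambda|\leq\lambda$.
\end{Lemma}

\begin{proof}
Let $m(s)$ be the least element of $Q_s$. For $i\in I$, the set $\{s\mid m(s)_i=0\}$ is the image of $Q\cap\{q_i=0\}$, so it is closed. Hence, for finite $J\subseteq I$, each $s$ has a clopen neighbourhood on which $m|_J\geq m(s)|_J$.

Consider the pairs $u=(J,\Pi)$ of a finite subset $J\subseteq I$ and a finite partition $\Pi$ of $S$ into nonempty clopens, ordered by inclusion and refinement. Let $\Lambda$ be the set of pairs for which $m|_J$ attains a least value on every member of $\Pi$. Then $|\Lambda|\leq\lambda$.

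We check that $\Lambda$ is cofinal among all pairs, and hence directed. Given $(J,\Pi)$, cover $S$ by neighbourhoods as above of distinct points $s_1,\ldots,s_r$, each contained in a member of $\Pi$. Shrink them to a clopen partition $\Pi'$ whose $j$-th member still contains $s_j$. Then $(J,\Pi')\in\Lambda$.

For $u=(J,\Pi)\in\Lambda$, define $m_u$ on each member of $\Pi$ to be the least value of $m|_J$, extended by zero to $I$. Conditions (i) and (ii) are clear. Let $Q^u\subseteq S\times2^I$ be the preimage of the image of $Q$ in $\Pi\times2^J$. It is closed, and it contains the graph of $m_v$ for all $v\geq u$ in $\Lambda$, because the least values are attained. So $\bigcap Z_u\subseteq\bigcap Q^u=Q$.
\end{proof}

A preordered set is \emph{$\lambda$-directed} if every subset of cardinality $<\lambda$ has an upper bound.

\begin{Lemma}\label{Lem directed}
Let $k\leq n<\omega$, and let $\Lambda$ be $\aleph_k$-directed with $|\Lambda|\leq\aleph_n$. Let $\Lambda^*$ be the set of monotone maps $\omega_k\to\Lambda$, where $f\leq g$ means that $f(\alpha)\leq g(\alpha)$ for all large $\alpha$. Then $\Lambda^*$ has an $\aleph_{k+1}$-directed subset $\Lambda'$ that contains the constant maps and satisfies $|\Lambda'|\leq\aleph_n$.
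\end{Lemma}

\begin{proof}
Given a family $(f_\beta)_{\beta<\omega_k}$ in $\Lambda^*$, recursively choose $g(\alpha)$ above $g(\beta)$ and $f_\beta(\alpha)$ for all $\beta<\alpha$. Then $g$ bounds the family. So $\Lambda^*$ is $\aleph_{k+1}$-directed.

We show by induction on $j\geq k$ that every $A\subseteq\Lambda^*$ with $|A|\leq\aleph_j$ lies in an $\aleph_{k+1}$-directed subset of cardinality $\leq\aleph_j$. For $j=k$, adjoin an upper bound. For $j>k$, enumerate $A$ by $\omega_j$. The induction hypothesis lets us build an increasing $\omega_j$-chain of $\aleph_{k+1}$-directed subsets of cardinality $\leq\aleph_{j-1}$ whose union contains $A$. This union is $\aleph_{k+1}$-directed, since $\omega_j$ is regular and greater than $\aleph_k$. Now take $j=n$, and let $A$ be the set of constant maps.
\end{proof}

\subsection{Contractibility}\label{Sec contractible}

\begin{Thm}\label{Thm contractible}
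Let $n<\omega$ and $\kappa>\aleph_n$. Every rooted family of posets $Q\to S$ of size at most $\aleph_n$ is contractible over $S$ in $\Sh(\ProFin_\kappa)$.
\end{Thm}

\begin{proof}
We prove the following statement by descending induction on $k\in\{0,\ldots,n+1\}$.
\begin{itemize}
\item[$(*)_k$] A family of posets of size at most $\aleph_n$ is contractible if it has an approximation for which $\Lambda$ is $\aleph_k$-directed and $|\Lambda|\leq\aleph_n$.
\end{itemize}
The theorem follows from $(*)_0$ and Lemma~\ref{Lem approx}.

If $k=n+1$, then $\Lambda$ has a greatest element $u$. By (iii), the map $m_u$ is a section of $Q$, and by (ii) it is a least element. So $Q$ is contractible by Lemma~\ref{Lem basic}(b).

Now let $k\leq n$, assume $(*)_{k+1}$, and let $Q\subseteq S\times2^I$ and $(m_u)_{u\in\Lambda}$ be as in $(*)_k$.

\smallskip
\emph{Step 1: a family of chains.} Choose $\Lambda'$ as in Lemma~\ref{Lem directed}, and put $K=(2^I)^{\Lambda'}$. For $\alpha<\omega_k$, define a continuous map
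\[
c^\alpha\colon S\to K,\qquad c^\alpha(s)=\big(m_{f(\alpha)}(s)\big)_{f\in\Lambda'}.
\]
These maps increase with $\alpha$. So they converge pointwise to their supremum $c^\infty$, which need not be continuous. Let
\[
L=\bigcap_{\alpha<\omega_k}\ \overline{\{(s,c^\beta(s))\mid s\in S,\ \alpha\leq\beta<\omega_k\}}\ \subseteq\ S\times K.
\]
This closed set contains the graph of $c^\infty$.

Let $H$ be the Vietoris space of closed subsets of $K$. Explicitly, $H$ is the limit, over finite $J\subseteq I\times\Lambda'$, of the power sets of $2^J$ under direct image. It is profinite of size at most $\aleph_n$. The conditions `$c\in C$' on $K\times H$ and `$C$ is totally ordered' on $H$ are closed, since they can be tested in each $2^J$. We thus obtain profinite sets of size at most $\aleph_n$:
\begin{align*}
T&=\{(s,C)\in S\times H\mid C\text{ is totally ordered, and }c^\alpha(s)\in C\text{ for all }\alpha<\omega_k\},\\
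\Theta&=\{(s,C,c)\in T\times K\mid c\in C\text{ and }(s,c)\in L\}.
\end{align*}
The map $T\to S$ is surjective, as we may take for $C$ the closure of the chain $\{c^\alpha(s)\}_\alpha$. The fibre of $\Theta$ over $(s,C)\in T$ is a chain containing $c^\infty(s)$. So $\Theta$ is inhabited over $T$ and closed under coordinatewise maximum. By Lemma~\ref{Lem basic}(c), it is contractible over $T$.

\smallskip
\emph{Step 2: comparison with $Q$.} Put $Q_T=T\times_SQ$, and consider the closed subset
\[
R=\{(s,C,c,q)\in\Theta\times_TQ_T\mid c_f\leq q\text{ for all }f\in\Lambda'\}.
\]
It is downward closed in $c$ and upward closed in $q$. Its fibre over $(s,C,q)\in Q_T$ is a chain, which contains $c^\infty(s)$ by (ii). As in Step~1, it follows that $R$ is contractible over $Q_T$.

Suppose that $R$ is also contractible over $\Theta$. Then $Q_T$ is contractible over $T$ by Step~1 and Lemma~\ref{Lem Quillen}, and $Q$ is contractible over $S$ by Lemma~\ref{Lem basic}(a).

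\smallskip
\emph{Step 3: a better approximation.} View $R\subseteq\Theta\times2^I$ as a family of posets over the profinite set $\Theta$. For $f\in\Lambda'$, define $m'_f\colon\Theta\to2^I$ by $m'_f(s,C,c)=c_f$. By $(*)_{k+1}$, it remains only to check that these maps form an approximation of $R$.

If $f\leq g$ in $\Lambda'$, then $c^\beta(s)_f\leq c^\beta(s)_g$ for all large $\beta$ and all $s$. So $c_f\leq c_g$ holds on $L$, which gives (i). Condition (ii) holds by the definition of $R$.

For (iii), let $Z'_f\subseteq\Theta\times2^I$ be the closed sets attached to $(m'_f)$, and let $(s,C,c,q)\in\bigcap_fZ'_f$. By (i), the closed condition $c_f\leq q$ holds on $Z'_f$. So we only have to show that $(s,q)\in Q$.

Let $u\in\Lambda$, viewed also as a constant map in $\Lambda'$. If $g\geq u$ in $\Lambda'$, then the graph of $m_{g(\beta)}$ lies in $Z_u$ for all large $\beta$. Hence the projection $(s,c)\mapsto(s,c_g)$ sends $L$ into $Z_u$. This means that the graph of $m'_g$ lies in the preimage of $Z_u$ under $\Theta\times2^I\to S\times2^I$. That preimage is closed, so it contains $Z'_u$. We conclude that $(s,q)\in\bigcap_uZ_u\subseteq Q$.
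\end{proof}

Without a bound on the size, we still have the following.

\begin{Lemma}\label{Lem connective}
If $Q\to S$ is a rooted family of posets of size $<\kappa$, then $\|Q\|\to S$ is $\infty$-connective in $\Sh(\ProFin_\kappa)$.
\end{Lemma}

\begin{proof}
The maps $Q\to S$ and $\{(x,y,z)\mid z\leq x,y\}\to Q\times_SQ$ are surjections of profinite sets, so the opposite of $Q$ is directed as an internal preorder. At any point of $\Sh(\ProFin_\kappa)_{/S}$, the stalk of $Q$ is then a codirected preordered set, whose nerve is contractible. This $\infty$-topos is locally coherent, so its hypercompletion has enough points \cite[Thm.~A.4.0.5]{SAG}.
\end{proof}

\section{Resolutions by w-strictly local schemes}\label{Sec resolution}
Here we attach a simplicial w-strictly local scheme to every affine pro-\'etale scheme over an affine base. The construction is in \S\ref{Sec preorder}, after a preparation in \S\ref{Sec finite part}. In \S\ref{Sec descent} we show that sheaves descend along it.

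\subsection{Finite parts}\label{Sec finite part}
The following is a version in families of the finite part of a quasi-finite scheme over a Henselian local ring.

\begin{Lemma}\label{Lem finite part}
Let $W$ be w-strictly local with $S=\pi_0(W)$, and let $E\in\Aff_{/W}$. There is a flat closed immersion $E\fp\to E$ whose image is the union of all sections of $E$ over connected components of $W$. It has the following properties.
\begin{enumerate}
\item $E\fp\cong W\times_ST$ for some $T\in\ProFin_{/S}$.
\item If $E$ is \'etale over $W$, then $E\fp$ is clopen in $E$, contains $E\times_WW\cl$, and is a finite disjoint union of sections over clopens of $W$.
\item If $E$ is a cofiltered limit of affine \'etale $W$-schemes $E_i$, then $E\fp=\lim E_i\fp$.
\end{enumerate}
\end{Lemma}

\begin{proof}
First let $E$ be \'etale over $W$. By \ref{Par facts}(c), the map $E\times_WW\cl\to W\cl$ is a local isomorphism of zero-dimensional affine schemes. Its source is therefore a finite disjoint union of sections over clopens $O_j\subseteq S$. By the Henselian property, these lift to sections over the $W\times_SO_j$.

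The lifts are clopen immersions, since $E\to W$ is separated and \'etale. Two of them agree on a clopen of $W$ without closed points, so they are disjoint. Let $E\fp$ be their union. Any section over a component of $W$ agrees with one of them at the closed point, and hence everywhere. This proves the lemma in the \'etale case.

This description shows that $W$-morphisms preserve $(-)\fp$. In general we may therefore define $E\fp$ by (c). It is flat and closed in $E$, and it satisfies (a). By (a), it is a union of sections over components of $W$. Conversely, any such section of $E$ maps into every $E_i\fp$, and so into $E\fp$.
\end{proof}

\subsection{The specialisation preorder}\label{Sec preorder}
For the rest of \S\ref{Sec resolution}, let $X$ be affine and let $\kappa>\size(X)$. Using \ref{Par facts}(e), fix a w-strictly local $D\in\Aff_{/X}$ such that $D\cl\to X$ is surjective and $\size(D)\leq\size(X)$.

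\begin{Par}\label{Par points}
The category $\Aff^\kappa_{/X}$ has finite limits. For a geometric point $\xi$ of $X$, write $V_\xi$ for the set of lifts of $\xi$ to $V$. The functor $V\mapsto V_\xi$ preserves finite limits. A finite family of maps in $\Aff^\kappa_{/X}$ with a common target is a cover if it is jointly surjective on these sets for all $\xi$. Hence the internal conditions below can be checked on the sets $V_\xi$.

For $V\in\Aff^\kappa_{/X}$, let
\[
D^V=(V\times_XD)\fp\subseteq V\times_XD
\]
be the finite part over $D$. For $d\in D_\xi$, let $X_d$ be the connected component of $D$ containing $d$. Given $v\in V_\xi$, write $v\preceq d$ if $(v,d)\in(D^V)_\xi$. By Lemma~\ref{Lem finite part},
\[
v\preceq d\iff\text{there is an $X$-morphism $X_d\to V$ taking $d$ to $v$.}
\]
When $V=D$, we write $\leq$ for $\preceq$. Clearly $d\leq d$, and $v\preceq d\leq d'$ implies $v\preceq d'$. So $D^D\subseteq D\times_XD$ makes $D$ a preorder over $X$ in $\Sh(X_\kp)$. Moreover, $D^V$ is an upward closed subobject of the base change of $D$ to $V$. We regard it as a preorder over $V$.
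\end{Par}

\begin{Lemma}\label{Lem nerve}
For $V\in\Aff^\kappa_{/X}$, every term of the nerve $N_\bullet D^V$ lies in $X_\kw$.
\end{Lemma}

\begin{proof}
The terms are closed in $V\times_XD\times_X\cdots\times_XD$, so they have size $<\kappa$. We show by induction on $m$ that $N_mD^V$ is w-strictly local and that its last vertex map to $D$ is w-local. For $m=0$, this is Lemma~\ref{Lem finite part}(a). Next, we have
\[
N_{m+1}D^V=N_mD^V\times_DD^D,
\]
formed using the last vertex map and the first projection. By \ref{Par facts}(b), this is w-strictly local and w-local over $D^D$. The second projection $D^D\to D$ is w-local by the case $m=0$.
\end{proof}

\begin{Lemma}\label{Lem order}
Let $\xi$ be a geometric point of $X$.
\begin{enumerate}
\item There is $d\in D_\xi$ such that $v\preceq d$ for all $V\in\Aff^\kappa_{/X}$ and all $v\in V_\xi$. In particular, $D$ is directed and each $D^V$ is inhabited.
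\item Any two elements of $D_\xi$ have a least upper bound.
\item If $\dim X\leq\ell$, then $D$ has length at most $\ell$ in the sense of Definition~\ref{Def length}.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $Y$ be strictly local and weakly \'etale over $X$, with closed point over $x\in X$. By \ref{Par facts}(a), it is a strict Henselisation of $X$ at $x$. So is some component of $D$, because $D\cl\to X$ is surjective. Hence for any $y\in Y_\xi$, the pair $(Y,y)$ is isomorphic over $X$ to $(X_e,e)$ for some $e\in D_\xi$.

For (a), apply this to the strict Henselisation of $X$ at $\xi$, which maps to every pair $(V,v)$.

For (b), let $d,d'\in D_\xi$, and let $Y$ be the component of $X_d\times_XX_{d'}$ containing $y=(d,d')$. It is strictly local by Theorem~\ref{Thm Artin}, so $(Y,y)\cong(X_e,e)$ for some $e$. The projections show that $d,d'\leq e$. If $d,d'\leq z$, there is a map $X_z\to X_d\times_XX_{d'}$ taking $z$ to $y$. It lands in $Y$ since $X_z$ is connected. So $e\leq z$.

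For (c), a chain $d_0\leq\cdots\leq d_{\ell+1}$ gives maps $X_{d_{\ell+1}}\to\cdots\to X_{d_0}$. The images in $X$ of the closed points form a chain of specialisations, so two consecutive ones coincide. The corresponding map $X_{d_{i+1}}\to X_{d_i}$ is local, because the fibres of $X_{d_i}\to X$ are zero-dimensional. It is then an isomorphism by \ref{Par facts}(a), and $d_{i+1}\leq d_i$.
\end{proof}

Let $C\subseteq D^4$ be the subscheme of quadruples with $x,x'\leq y,y'$. Let $M\to C$ be the preorder of intervals $\{z\in D\mid x,x'\leq z\leq y,y'\}$. Locally on $C$, it comes from profinite sets:

\begin{Prop}\label{Prop interval}
There are a w-strictly local cover $W\to C$, a rooted family of posets $Q$ over $S=\pi_0(W)$ of size at most $\size(X)$, and a surjection $W\times_CM\to W\times_SQ$ over $W$ that preserves and reflects the order.
\end{Prop}

\begin{proof}
Choose $W\to C$ as in \ref{Par facts}(e), so that $\size(W)\leq\size(X)$. The $W$-scheme $\{z\mid z\leq y\}$ is the base change of the second projection $D^D\to D$ along $y\colon W\to D$. By \ref{Par facts}(b), it has the form $W\times_ST$. The other three inequalities define a flat closed immersion into it. So \ref{Par flat closed} gives $W\times_CM=W\times_SP$ for a closed subset $P\subseteq T$.

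For the same reason, the order relation comes from a closed subset of $P\times_SP$. Clopens of $P$ correspond to idempotent functions on $W\times_CM$, so $\size(P)\leq\size(X)$, and likewise for $S$.

Let $s\in S$, and let $\xi$ be the corresponding closed point of $W$, regarded as a geometric point of $X$. Then
\[
P_s=\{z\in D_\xi\mid x(\xi),x'(\xi)\leq z\leq y(\xi),y'(\xi)\}.
\]
This has a least element by Lemma~\ref{Lem order}(b).

Suppose that $z\not\leq z'$ in $P_s$. We claim that some upward closed clopen of $P$ contains $z$ but not $z'$. Write $D$ as a cofiltered limit of affine \'etale $X$-schemes. By Lemma~\ref{Lem finite part}(c), there is one of them, say $U$, for which the image $u\in U_\xi$ of $z$ satisfies $u\not\preceq z'$. On the other hand, the map $X_z\to D\to U$ shows that $u\preceq z$.

By Lemma~\ref{Lem finite part}(b) applied to $U\times_XW$, the point $u$ extends to an $X$-morphism $\tilde u\colon W\times_SO\to U$ for a clopen neighbourhood $O$ of $s$. By the same statement, $D^U$ is clopen in $U\times_XD$. So the condition $\tilde u\preceq(-)$ cuts out a clopen subscheme of $W\times_S(P\times_SO)$. The corresponding clopen of $P$ proves the claim.

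Let $I$ be the set of upward closed clopens of $P$. By the claim, their indicator functions give a map $P\to S\times2^I$ that preserves and reflects the order. Take $Q$ to be its image.
\end{proof}

\subsection{Descent along the nerve}\label{Sec descent}

\begin{Def}
A sheaf $\F$ on the $\kappa$-pro-\'etale site of a scheme has \emph{profinite hyperdescent} if, for every acyclic object $V$, the sheaf $\F_V\colon T\mapsto\F(V\times_{\pi_0(V)}T)$ on $(\ProFin_\kappa)_{/\pi_0(V)}$ is a hypersheaf.
\end{Def}

\begin{Prop}\label{Prop resolution}
Let $X$ be affine, let $\kappa>\size(X)$, and let $\F\in\Sh(X_\kp,\E)$. Assume one of the following:
\begin{enumerate}
\item $\dim X<\infty$;
\item $\size(X)<\aleph_\omega$;
\item $\F$ has profinite hyperdescent.
\end{enumerate}
Then $\F(V)\to\lim_\Delta\F(N_\bullet D^V)$ is an equivalence for every $V\in\Aff^\kappa_{/X}$.
\end{Prop}

\begin{proof}
It suffices to show that $D^V$ is $\F$-contractible over $V$. By Lemma~\ref{Lem order}(a), it is an inhabited upward closed subobject of a directed preorder, so it is directed. In case (a), we conclude by Lemma~\ref{Lem order}(c) and Proposition~\ref{Prop length}.

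In the other cases, Corollary~\ref{Cor Quillen}(c) reduces us to showing that $M$ is $\F$-contractible over $C$. Take $W$ and $Q\to S$ as in Proposition~\ref{Prop interval}. By Lemma~\ref{Lem basic}(a) and Corollary~\ref{Cor Quillen}(a), it is enough that $W\times_SQ$ be $\F$-contractible over $W$.

In case (b), the family $Q$ is contractible by Theorem~\ref{Thm contractible}. The functor $T\mapsto W\times_ST$ preserves finite limits and covers. So it extends to the inverse image functor of a geometric morphism \cite[Prop.~6.2.3.20]{HTT}, and $W\times_SQ$ is contractible.

In case (c), Lemma~\ref{Lem generators} allows us to test $\F$-contractibility on maps $Y\to W$ from acyclic objects of $X_\kp$. Put $Q'=\pi_0(Y)\times_SQ$. The map to be tested is obtained by applying the hypersheaf $\F_Y$ to $\|Q'\|\to\pi_0(Y)$. It is an equivalence by Lemma~\ref{Lem connective}.
\end{proof}

\section{Exodromy for sheaves}\label{Sec exodromy}
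We now deduce Theorems~\ref{thm 1} and~\ref{thm 2} from Proposition~\ref{Prop resolution}, and then show that both depend on the use of the \'etale topology.

\subsection{The exodromy correspondence}

\begin{Thm}\label{Thm exodromy}
Let $X$ be a scheme with an affine open cover $X=\bigcup U_i$ such that each $U_i$ has size $<\aleph_\omega$ or finite Krull dimension. Let $\kappa>\size(X)$. Then $X_\kw$ generates $\Sh(X_\kp)$ under colimits, and
\[
\Ex\colon\Sh(X_\kp,\E)\to\Fun\cts\big(\GAL_\kappa(X),\SH_\kappa(\E)\big)
\]
is an equivalence for every $\infty$-category $\E$ with small limits.
\end{Thm}

\begin{proof}
Apply Proposition~\ref{Prop resolution} to $U_i$, taking for $\F$ the identity functor of $\Sh((U_i)_\kp)\op$. It shows that every $V\in\Aff^\kappa_{/U_i}$ is the colimit of $N_\bullet D^V$. The first statement now follows from Lemmas~\ref{Lem nerve} and~\ref{Lem generators}.

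Sheaves take colimits to limits, so the restriction functor $r$ is conservative. By Lemma~\ref{Lem Ex}, it also has a fully faithful right adjoint. Hence $r$ is an equivalence, and so is $\Ex=\Psi\circ r$.
\end{proof}

\subsection{A criterion for hyperdescent}

\begin{Thm}\label{Thm hyper}
Let $X$ be any scheme, and let $\kappa>\size(X)$. A sheaf $\F\in\Sh(X_\kp,\E)$ is a hypersheaf if and only if it has profinite hyperdescent.
\end{Thm}

\begin{proof}
The functor $T\mapsto V\times_{\pi_0(V)}T$ extends to an inverse image functor, which preserves $\infty$-connective maps. So hypersheaves have profinite hyperdescent.

Conversely, let $\F$ have profinite hyperdescent. Then $\Ex(\F)$ takes values in $\COND_\kappa(\E)$. By \cite[Thm.~3.1.4]{vDdB}, we have $r\F\simeq r\G$ for some hypersheaf $\G$. A hypersheaf is right Kan extended from any basis \cite[Cor.~A.7]{Aoki}, so $\G\simeq\rho r\G\simeq\rho r\F$. The unit thus gives a map $\F\to\G$ that is an equivalence on $X_\kw$.

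Both $\F$ and $\G$ have profinite hyperdescent. By Proposition~\ref{Prop resolution}(c) and Lemma~\ref{Lem nerve}, the map is an equivalence on $\Aff^\kappa_{/U}$ for every affine open $U\subseteq X$. By Lemma~\ref{Lem generators}, it is an equivalence.
\end{proof}

\begin{Cor}\label{Cor finitary}
Let $X$ be any scheme, let $\kappa>\size(X)$, and let $\E$ be a compactly assembled presentable $\infty$-category. Let $\F\in\Sh(X_\kp,\E)$ be \emph{finitary}, meaning that $\colim\F(V_i)\simeq\F(\lim V_i)$ for every cofiltered system of affine objects whose limit has size $<\kappa$. Then $\F$ is a hypersheaf.
\end{Cor}

\begin{proof}
Let $V$ be acyclic with $S=\pi_0(V)$. Restricting $\F_V$ to clopens gives a sheaf $\G$ on the topological space $S$. Any $f\colon T\to S$ in $\ProFin_\kappa$ is a cofiltered limit of finite disjoint unions of clopens of $S$, so $\F_V(T)\simeq\Gamma(T,f^*\G)$. This is a hypersheaf in $T$, because the $\infty$-categories of $\E$-valued sheaves on the spaces $T$ form a hypersheaf \cite[Cor.~2.8]{Haine}. Now apply Theorem~\ref{Thm hyper}.
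\end{proof}

\subsection{The Zariski topology}
For an affine scheme $X$ and $\kappa>\size(X)$, let $X_\kz$ consist of the cofiltered limits of size $<\kappa$ of affine schemes that are locally isomorphic to $X$ via their structure map. Its covers are the finite jointly surjective families. The role of the w-strictly local schemes is now played by the w-local ones \cite[\S2.1--2.2]{BS}. They form a basis, and their connected components have the form $\Spec\mathscr O_{X,x}$.

\begin{Thm}\label{Thm Zariski}
There is an affine scheme $X$ with countably many open subsets such that, for every $\kappa>\size(X)$, some $\G\in\Sh(X_\kz)$ has the following properties:
\begin{enumerate}
\item $\G(W)\simeq *$ for every w-local $W$, but $\G(X)\simeq\mathbf Z$;
\item $T\mapsto\G(V\times_{\pi_0(V)}T)$ is a hypersheaf for every $V\in X_\kz$.
\end{enumerate}
In particular, restriction to w-local objects is not conservative, and $\G$ is not a hypersheaf.
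\end{Thm}

\begin{proof}
We start from the example of \cite[Ex.~A.9]{DHI} and \cite[Ex.~A.13]{Aoki}. Consider the set $\{a_n,b_n\mid n\geq0\}\cup\{\eta\}$, with nonempty open subsets
\[
V_n=\{a_m,b_m\mid m\geq n\}\cup\{\eta\},\qquad A_n=V_n\setminus\{b_n\},\qquad B_n=V_n\setminus\{a_n\}.
\]
This space is Noetherian and sober, so it underlies an affine scheme $X$ \cite{Hochster}. The spectra of the local rings of $X$ are the $A_n$, the $B_n$, and $\{\eta\}$.

We have $A_n\cup B_n=V_n$ and $A_n\cap B_n=V_{n+1}$, and these covers generate the only nontrivial covering sieves of nonempty opens. So the equivalences $K(\mathbf Z,n)\simeq\Omega K(\mathbf Z,n+1)$ define a sheaf $\F$ on the topological space $X$ with
\[
\F(V_n)=K(\mathbf Z,n),\qquad\F(A_n)=\F(B_n)=*.
\]

For $V\in X_\kz$, let $p^*V$ be the sheaf $\Hom_X(-,V)$ on the space $X$. This construction preserves finite limits. It also preserves covers: the $A_n$ and $B_n$ form a basis, and the sections of $V$ over them are the points of $V$ above $a_n$ and $b_n$. So $p^*$ extends to an inverse image functor on $\Sh(X_\kz)$. Let $\G=p_*\F$. Then $\G(X)=\F(V_0)=\mathbf Z$.

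Every nonempty open of $X$ is connected, so a section of $W$ over it lands in a single component. For w-local $W$, the sheaf $p^*W$ is therefore a coproduct of sheaves of the form $A_n$ and $B_n$. This gives (a).

For the same reason, $p^*(V\times_{\pi_0(V)}T)$ is the base change to $p^*V$ of the map of constant sheaves on the underlying sets of $T$ and $\pi_0(V)$. The underlying set functor defines a point of $\Sh(\ProFin_\kappa)$, so it inverts $\infty$-connective maps. This gives (b).
\end{proof}

This example has no analogue of Lemma~\ref{Lem order}(b): the points $a_n$ and $b_n$ have two minimal common generisations.

\appendix
\section{Preorders in an $\infty$-topos}\label{Sec appendix}
This appendix gives criteria for the nerve of an internal preorder to be contractible. They make no use of points or of hypercompleteness.

\subsection{Quillen's Theorem A}

\begin{Par}\label{Par preorder}
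Let $B$ be a $0$-truncated object of an $\infty$-topos $\X$. A \emph{preorder over $B$} is a $0$-truncated object $P\to B$ with a reflexive and transitive subobject $\leq$ of $P\times_BP$. Statements about elements are interpreted in the ordinary topos of $0$-truncated objects over $B$, so existence and disjunction are meant locally. Thus $P$ is \emph{inhabited} if $P\to B$ is an effective epimorphism. It is \emph{directed} if it is inhabited and any two elements have an upper bound.

Write $N_\bullet P$ for the nerve, and $\|P\|\in\X_{/B}$ for its colimit. These commute with base change and with inverse image functors. We call $P$ \emph{contractible} if $\|P\|\to B$ is an equivalence.

Fix a limit preserving functor $\F\colon\X\op\to\E$. We call $P$ \emph{$\F$-contractible} if
\[
\F(Y)\to\F(Y\times_B\|P\|)
\]
is an equivalence for all $Y\in\X_{/B}$. The objects $Y$ with this property are closed under colimits, since colimits in $\X$ are universal. Contractibility is the case where $\F$ is the identity of $\X\op$. Both notions are unchanged when the order is reversed.
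\end{Par}

\begin{Lemma}\label{Lem basic}
Let $P$ be a preorder over $B$.
\begin{enumerate}
\item $\F$-contractibility is stable under base change along any $B'\to B$. It can be checked after base change along an effective epimorphism.
\item If some section $B\to P$ is a least or a greatest element, then $P$ is contractible.
\item If $P$ is inhabited and has a monotone operation $\vee\colon P\times_BP\to P$ with $x,y\leq x\vee y$, then $P$ is contractible.
\end{enumerate}
\end{Lemma}

\begin{proof}
The first part of (a) is clear. For the second, any $Y\to B$ is the colimit of the \v Cech nerve of $Y\times_BB'\to Y$, and each term of this nerve maps to $B'$.

An inequality between monotone maps gives a simplicial homotopy on nerves. In (b), the identity is therefore homotopic to a constant map. In (c), we may assume by (a) that $P$ has a section $x$. The same conclusion then follows from $y\leq x\vee y\geq x$.
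\end{proof}

The next proof is the bisimplicial argument of \cite[\S1, Thm.~A]{Quillen}.

\begin{Lemma}\label{Lem Quillen}
Let $P$ and $Q$ be preorders over $B$. Let $R\subseteq P\times_BQ$ be downward closed in the first variable and upward closed in the second. Suppose that $R$ is $\F$-contractible both over $P$, with the order from $Q$, and over $Q$, with the order from $P$. Then $P$ is $\F$-contractible if and only if $Q$ is.
\end{Lemma}

\begin{proof}
Let $R_{m,n}\subseteq N_mP\times_BN_nQ$ consist of the pairs of chains $p_0\leq\cdots\leq p_m$ and $q_0\leq\cdots\leq q_n$ with $(p_m,q_0)\in R$. Then all $(p_i,q_j)$ lie in $R$, so this is a bisimplicial object. Let $Z$ be its colimit.

For fixed $m$, the simplicial object $R_{m,\bullet}$ is the nerve of the base change of $R\to P$ along the last vertex map $N_mP\to P$. So for any $Y\to B$, the functor $\F(Y\times_B-)$ inverts $\colim R_{m,\bullet}\to N_mP$. Passing to the colimit over $m$, it inverts $Z\to\|P\|$. By symmetry, it inverts $Z\to\|Q\|$. Both are maps over $B$, and the result follows.
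\end{proof}

\begin{Cor}\label{Cor Quillen}
Let $P$ be a preorder over $B$.
\begin{enumerate}
\item If $f\colon P\to Q$ is an effective epimorphism over $B$ that preserves and reflects the order, then $P$ is $\F$-contractible if and only if $Q$ is.
\item If $P$ is inhabited and $P_{\geq x,x'}=\{z\mid x,x'\leq z\}$ is $\F$-contractible over $P\times_BP$, then $P$ is $\F$-contractible. The same holds with the order reversed.
\item Suppose that $P$ is directed, and that $\{z\mid x,x'\leq z\leq y,y'\}$ is $\F$-contractible over the object of quadruples with $x,x'\leq y,y'$. Then every inhabited upward closed subobject of a base change of $P$ is $\F$-contractible.
\end{enumerate}
\end{Cor}

\begin{proof}
For (a), apply Lemma~\ref{Lem Quillen} to $R=\{(p,q)\mid f(p)\leq q\}$. Over $P$, it has a least element. Over $Q$, it acquires a greatest element after base change along $f$.

For (b), we may assume that $P$ has a section $x$. Take $Q=P_{\geq x}$, which is contractible, and $R=\{(x',z)\in P\times_BQ\mid x'\leq z\}$. Over $Q$, it has the greatest element $z$. Over $P$, it is a base change of $P_{\geq x,x'}$. So Lemma~\ref{Lem Quillen} applies.

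For (c), the preorder $P_{\geq x,x'}$ is inhabited because $P$ is directed. The lower bounds in it of two elements $y,y'$ form the preorder in the hypothesis. By the reversed form of (b), we see that $P_{\geq x,x'}$ is $\F$-contractible. If $U$ is upward closed, then $U_{\geq x,x'}=P_{\geq x,x'}$ for $x,x'\in U$. So (b) applies to $U$.
\end{proof}

\subsection{Preorders of finite length}

\begin{Def}\label{Def length}
Let $\ell\geq-1$. A preorder has \emph{length at most $\ell$} if $x_0\leq\cdots\leq x_{\ell+1}$ implies that $x_{i+1}\leq x_i$ for some $i\in\{0,\ldots,\ell\}$.
\end{Def}

\begin{Prop}\label{Prop length}
In any $\infty$-topos, a directed preorder of length at most $\ell$ is contractible.
\end{Prop}

\begin{proof}
We induct on $\ell$, for all $\infty$-topoi at once. If $\ell=-1$, then $P$ is both empty and inhabited, so its base is empty.

Let $\ell\geq0$. By Corollary~\ref{Cor Quillen}(b), it suffices to show that the directed preorder $P'=P_{\geq x,x'}$ is contractible in $\X_{/P\times_BP}$. Let $U$ be the subterminal object defined by $x'\leq x$. Equivalences are detected by restricting to the open subtopos defined by $U$ and to its closed complement \cite[Lem.~A.5.11]{HA}.

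On the open subtopos, $x$ is a least element of $P'$. On the closed complement, the condition $x'\leq x$ is false. Given a chain $z_0\leq\cdots\leq z_\ell$ in $P'$ there, apply the length bound to $x\leq z_0\leq\cdots\leq z_\ell$. The alternative $z_0\leq x$ would give $x'\leq x$, so it is excluded. Hence $P'$ has length at most $\ell-1$ on the closed complement, and it is contractible there by induction.
\end{proof}

\end{document}
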